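\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Bip}{\operatorname{Bip}}
\newcommand{\cwd}{\operatorname{cwd}}
\newcommand{\rwd}{\operatorname{rwd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}

\title{Unbounded clique-width is always witnessed\\ by bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A semi-induced subgraph of a graph is the bipartite graph formed by two disjoint sets of vertices and all the edges between them. We prove that a class of graphs has bounded clique-width if and only if its semi-induced subgraphs do. The problem of characterising the hereditary classes of unbounded clique-width therefore reduces to its bipartite case, which Brignall and Cocks had proposed as an intermediate goal.

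The same method shows that a graph of sufficiently large clique-width can be partitioned into any prescribed number of parts so that every part, and the bipartite graph between every two parts, has large clique-width. Both results rest on a parity form of Menger's theorem for the cut-rank function.
\end{abstract}

\section{Introduction}

Many problems that are hard on arbitrary graphs become easy on graphs that can be assembled from simple pieces. For dense graphs, the standard measure of this is clique-width: by a theorem of Courcelle, Makowsky and Rotics~\cite{CMR}, every property definable in MSO$_1$ logic can be tested efficiently when the clique-width is bounded. Since deleting a vertex cannot increase clique-width, the central structural question is to determine the \emph{hereditary} classes in which it is unbounded. The survey of Dabrowski, Johnson and Paulusma~\cite{DJP} describes the large literature on this question.

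For classes closed under vertex-minors, the answer is given by the grid theorem of Geelen, Kwon, McCarty and Wollan~\cite{GKMW}. Hereditary classes behave far less tidily. Lozin~\cite{Lozin} found the first minimal hereditary classes of unbounded clique-width, Collins, Foniok, Korpelainen, Lozin and Zamaraev~\cite{CFKLZ} found infinitely many, and Brignall and Cocks~\cite{BC1} found uncountably many, which they later placed in a wider framework~\cite{BC2}. (For treewidth, in contrast, Hajebi~\cite{Hajebi} has shown that there are only two.) Little is known about what \emph{all} hereditary classes of unbounded clique-width have in common. A recent exception is the theorem of Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT} that none of them is well-quasi-ordered with two labels.

The classes constructed in~\cite{CFKLZ} and~\cite{BC1} consist of bipartite graphs. At the end of~\cite{BC1}, Brignall and Cocks describe the general characterisation as a distant prospect, and put forward the bipartite case as a more accessible target. We show that the bipartite case already contains the whole problem.

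For disjoint sets $Y$ and $Z$ of vertices of a graph $G$, let $G[Y,Z]$ be the bipartite graph on $Y\cup Z$ whose edges are the edges of $G$ between $Y$ and $Z$. We call $G[Y,Z]$ a \emph{semi-induced subgraph} of $G$. Given a class $\CCC$, the semi-induced subgraphs of its members form a hereditary class of bipartite graphs, which we denote by $\Bip(\CCC)$. Our quantitative statements use rank-width, which is bounded on exactly the same classes as clique-width.

\begin{thm}\label{thm-main}
Let $b$ and $r$ be positive integers.
\begin{enumerate}[label=(\alph*)]
\item A class $\CCC$ has bounded clique-width if and only if $\Bip(\CCC)$ does. More precisely, if every semi-induced subgraph of $G$ has rank-width at most $b$, then $G$ has rank-width at most $2^{O(b^3)}$ (Theorem~\ref{thm-cut} and Corollary~\ref{cor-classes}).
\item For a connected bipartite graph $H$, the graphs with no semi-induced copy of $H$ have bounded clique-width if and only if $H$ is an induced subgraph of the subdivided claw $S_{1,2,3}$ (Corollary~\ref{cor-H}).
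\item Every graph either has $r$ vertex-disjoint induced subgraphs of rank-width greater than $b$, or has rank-width at most $2^{O(b^3r^5)}$ (Theorem~\ref{thm-pack}).
\item Every graph $G$ of sufficiently large rank-width has a vertex partition $V_1,\dots,V_r$ in which all the graphs $G[V_i]$, and all the graphs $G[V_i,V_j]$ with $i\ne j$, have rank-width greater than $b$ (Corollary~\ref{cor-partition}).
\end{enumerate}
\end{thm}

The closest precedent for part~(a) that we know of is due to Courcelle~\cite{Courcelle}, who encoded an arbitrary graph in a bipartite graph on several copies of its vertex set. This encoding is used by Courcelle and Oum~\cite{CO} in their work on Seese's conjecture. It builds a new and larger graph, whereas part~(a) finds the bipartite graph inside the given one. The analogue of part~(a) for vertex-minors follows from~\cite{GKMW}, and the analogue for pivot-minors is equivalent to a conjecture made by Oum~\cite{Oum09}. For treewidth, the qualitative form of part~(c) follows from the grid minor theorem, and Chekuri and Chuzhoy~\cite{CC} proved it with polynomial bounds. The grid theorem for vertex-minors cannot be used in the same way, since one vertex may take part in creating edges throughout a vertex-minor.

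The bipartition in part~(a) has to be chosen with some care. Induced bipartite subgraphs do not suffice: unit interval graphs have unbounded clique-width~\cite{GR}, but the bipartite ones are disjoint unions of paths. A random bipartition does not suffice either, because it is likely to turn a sufficiently subdivided grid into a forest. Nor can we simply take a bipartite subgraph of large clique-width and restore the missing edges between its sides, since adding edges can destroy clique-width.

Definitions and standard facts are collected in Section~\ref{sec-prelim}. In Section~\ref{sec-parity} we show that two sets of vertices are fully connected, in the sense of cut-rank, precisely when a certain number of systems of disjoint paths is odd. It follows that any one such connection survives in some semi-induced subgraph.

Large rank-width requires many connections at once, and these may call for incompatible bipartitions. Section~\ref{sec-light} deals with this difficulty. When a connection survives in a graph of small rank-width, we replace it by a set of pairs of vertices, few of which cross any cut of small rank. Such sets can be averaged, and the result is a weighted graph to which arguments about ordinary edge cuts apply. A maximum cut of this weighted graph gives part~(a) in Section~\ref{sec-cut}, and a partitioning argument gives part~(c) in Section~\ref{sec-pack}.

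\section{Preliminaries}\label{sec-prelim}

Graphs are finite and simple, and $G[X]$ is the subgraph of $G$ induced by $X$. A class is \emph{hereditary} if it contains all induced subgraphs of its members. When the graph $G$ is understood, we write $\overline X$ for $V(G)\setminus X$.

All matrices, ranks and determinants are over $\FF$, and the empty matrix has determinant~$1$. Let $A$ be the adjacency matrix of $G$. For sets $R,C\subseteq V(G)$, not necessarily disjoint, $A[R,C]$ is the submatrix with rows $R$ and columns $C$, and $\rk_G(R,C)$ is its rank. We will use the submodular inequality for ranks of submatrices (see, for example,~\cite{OS}):
\begin{equation}\label{eq-submod}
\rk_G(R_1,C_1)+\rk_G(R_2,C_2)\ge \rk_G(R_1\cap R_2,C_1\cup C_2)+\rk_G(R_1\cup R_2,C_1\cap C_2).
\end{equation}
The \emph{cut-rank} of a set $X$ is $\rho_G(X)=\rk_G(X,\overline X)$. We have $\rho_G(X)=\rho_G(\overline X)\le |X|$, and by~\eqref{eq-submod} both $\rho_G(X\cup Y)$ and $\rho_G(X\setminus Y)$ are at most $\rho_G(X)+\rho_G(Y)$.

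\subsection{Clique-width and rank-width}

The \emph{clique-width} $\cwd(G)$ is the least number of labels with which $G$ can be built from labelled single vertices by taking disjoint unions, joining all vertices of one label to all vertices of another, and renaming labels.

A \emph{decomposition} of $G$ is a rooted tree whose leaves are the vertices of $G$ and whose other nodes each have two children. For a node $x$, let $L_x$ be the set of leaves at or below $x$. The \emph{width} of the decomposition is the maximum of $\rho_G(L_x)$ over all nodes, and the \emph{rank-width} $\rwd(G)$ is the least width of a decomposition. Rank-width does not increase on passing to an induced subgraph. Oum and Seymour~\cite{OS} proved that
\begin{equation}\label{eq-cwrw}
\rwd(G)\le\cwd(G)\le 2^{\rwd(G)+1}-1,
\end{equation}
and this is the only fact about clique-width that our main proofs need.

Two disjoint sets $S,T\subseteq V(G)$ of the same size $n$ are \emph{linked} in $G$ if $\rho_G(X)\ge n$ whenever $S\subseteq X\subseteq\overline T$. A set $W$ is \emph{well-linked} if $\rho_G(X)\ge\min\{|W\cap X|,|W\setminus X|\}$ for every $X\subseteq V(G)$. Any two disjoint subsets of equal size of a well-linked set are linked.

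\begin{lemma}[{Oum and Seymour~\cite[Theorem 5.2]{OS}}]\label{lem-welllinked}
Every graph of rank-width greater than $k$ has a well-linked set of size $k$.
\end{lemma}

A set $X$ is \emph{$W$-balanced} if $|W|/3\le|W\cap X|\le 2|W|/3$. By walking down from the root of a decomposition, always to a child containing at least as much of $W$ as its sibling, we obtain the following.

\begin{obs}\label{obs-balanced}
If $W\subseteq V(G)$ and $|W|\ge2$, then every decomposition of $G$ has a node $x$ for which $L_x$ is $W$-balanced.
\end{obs}

\subsection{Bipartite graphs defined by a colouring}

A \emph{colouring} of $G$ is any map $c:V(G)\to\{0,1\}$. Let $G_c$ be the semi-induced subgraph $G[c^{-1}(0),c^{-1}(1)]$, which retains the edges whose ends have different colours. Every semi-induced subgraph of $G$ is an induced subgraph of some $G_c$.

Write $Y^0$ and $Y^1$ for the two colour classes of a set $Y$. A submatrix of the adjacency matrix of $G_c$ is zero outside two blocks that share no row or column, so
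\begin{equation}\label{eq-blocks}
\rk_{G_c}(Y,Z)=\rk_G(Y^0,Z^1)+\rk_G(Y^1,Z^0)\le 2\rk_G(Y,Z).
\end{equation}
This gives the easy direction of Theorem~\ref{thm-main}(a).

\begin{obs}\label{obs-easy}
Every semi-induced subgraph of $G$ has rank-width at most $2\rwd(G)$.
\end{obs}

\section{Linked sets and the parity of linkages}\label{sec-parity}

Throughout this section, $S$ and $T$ are disjoint sets of $n$ vertices of a graph $G$. An \emph{$(S,T)$-linkage} is a set of $n$ vertex-disjoint paths, each with one end in $S$ and the other in $T$. The existence of a linkage does not make $S$ and $T$ linked, as complete graphs show. We will see that what matters is the parity of the number of linkages.

The first step is a matrix form of Tutte's linking theorem, closely related to the version for cut-rank given by Oum~\cite{Oum05}. We include the usual inductive proof.

\begin{lemma}\label{lem-det}
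The sets $S$ and $T$ are linked in $G$ if and only if $A[S\cup U,T\cup U]$ is non-singular for some $U\subseteq\overline{S\cup T}$.
\end{lemma}

\begin{proof}
Suppose that this matrix is non-singular, and let $S\subseteq X\subseteq\overline T$. Deleting the rows $U\setminus X$ and the columns $U\cap X$ lowers its rank by at most $|U|$ and leaves a submatrix of $A[X,\overline X]$. Hence $\rho_G(X)\ge n$.

For the converse, given sets $R,C$ and a set $Q$ disjoint from both, put
\[
\kappa(R,C,Q)=\min_{X\subseteq Q}\rk_G\bigl(R\cup X,\;C\cup(Q\setminus X)\bigr).
\]
We claim that $\rk_G(R\cup U,C\cup U)\ge\kappa(R,C,Q)+|U|$ for some $U\subseteq Q$. The lemma then follows by taking $R=S$, $C=T$ and $Q=\overline{S\cup T}$.

We use induction on $|Q|$, the case $Q=\emptyset$ being trivial. Choose $v\in Q$, and let $Q'=Q\setminus\{v\}$. Let $X_1,X_2\subseteq Q'$ attain the minima
\[
\kappa_1=\kappa(R,C,Q')\qquad\text{and}\qquad\kappa_2=\kappa(R\cup\{v\},C\cup\{v\},Q')
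\]
respectively, and apply~\eqref{eq-submod} to the two corresponding submatrices. The terms on the right are those given by $X=X_1\cap X_2$ and by $X=X_1\cup X_2\cup\{v\}$ in the definition of $\kappa(R,C,Q)$. Thus $\kappa_1+\kappa_2\ge2\kappa(R,C,Q)$. If $\kappa_1\ge\kappa(R,C,Q)$, we take the set supplied by induction for $(R,C,Q')$. Otherwise $\kappa_2\ge\kappa(R,C,Q)+1$, and we add $v$ to the set supplied by induction for $(R\cup\{v\},C\cup\{v\},Q')$.
\end{proof}

For $U\subseteq\overline{S\cup T}$, let $p_G(U)$ be the number of $(S,T)$-linkages in $G$ whose vertex set is exactly $S\cup U\cup T$. The next proof uses the classical expansion of a determinant into paths and cycles; see Eiben, Koana and Wahlstr\"om~\cite{EKW} for its algorithmic use with linkages.

\begin{lemma}\label{lem-parity}
The sets $S$ and $T$ are linked in $G$ if and only if $p_G(U)$ is odd for some $U$.
\end{lemma}

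\begin{proof}
Modulo $2$, the determinant of $A[S\cup U,T\cup U]$ counts the bijections $\pi:S\cup U\to T\cup U$ that send each vertex to one of its neighbours. Following $\pi$ from the vertices of $S$ traces out an $(S,T)$-linkage, with vertex set $S\cup U'\cup T$ say, and $\pi$ permutes $U\setminus U'$. Conversely, the linkage and the permutation determine $\pi$. Therefore
\[
\det A[S\cup U,T\cup U]\equiv\sum_{U'\subseteq U}p_G(U')\det A[U\setminus U',U\setminus U']\pmod 2.
\]
If the left side is non-zero, then some $p_G(U')$ is odd. If $U$ is minimal under inclusion with $p_G(U)$ odd, then the right side is non-zero. Now apply Lemma~\ref{lem-det}.
\end{proof}

However an odd number of linkages is sorted into groups, one of the groups has odd size. We use this in two ways.

\begin{thm}\label{thm-link}
Suppose that $S$ and $T$ are linked in $G$.
\begin{enumerate}[label=(\alph*)]
\item There is a colouring $c$ such that $S$ and $T$ are linked in $G_c$.
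\item For every partition $S_1,\dots,S_r$ of $S$, there are disjoint sets $V_1,\dots,V_r\subseteq V(G)$ such that $S_i\subseteq V_i$, and $S_i$ and $T\cap V_i$ are linked in $G[V_i]$, for each $i$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $U$ with $p_G(U)$ odd, and consider the linkages with vertex set $S\cup U\cup T$.

(a) Each of them determines a colouring of $S\cup U\cup T$, in which $S$ has colour $0$ and the colours alternate along every path. Some colouring $c$ arises from an odd number of linkages. Extend it arbitrarily to $V(G)$. Since $c$ is $0$ on $S$, a linkage gives rise to $c$ exactly when all its edges lie in $G_c$. Thus $p_{G_c}(U)$ is odd, and Lemma~\ref{lem-parity} applies to $G_c$.

(b) Each linkage also determines a partition $(V_1,\dots,V_r)$ of $S\cup U\cup T$, where $V_i$ consists of the vertices on the paths that start in $S_i$. Some partition arises an odd number of times. That number is the product, over $i$, of the number of $(S_i,T\cap V_i)$-linkages with vertex set $V_i$. So each factor is odd, and Lemma~\ref{lem-parity} applies to each $G[V_i]$.
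\end{proof}

\section{Light weightings}\label{sec-light}

A \emph{weighting} $f$ of $G$ assigns a non-negative real number to each unordered pair of distinct vertices, whether adjacent or not. For disjoint sets $Y$ and $Z$, let $f(Y,Z)$ be the total weight of the pairs with one vertex in each, and let $\partial_f(X)=f(X,\overline X)$. We say that $f$ is \emph{$b$-light} in $G$ if
\begin{equation}\label{eq-light}
f(Y,Z)\le 4\rk_G(Y,Z)+4b\qquad\text{for all disjoint }Y,Z\subseteq V(G).
\end{equation}
It is important that $Y$ and $Z$ need not cover $V(G)$, since this is what allows $f$ to give lower bounds on cut-rank in induced and semi-induced subgraphs. Note also that a convex combination of $b$-light weightings is $b$-light.

Our aim in this section is to find a light weighting that gives large weight to every balanced cut. We will build it from weightings of the following kind. A \emph{route} is a sequence of distinct vertices, and its \emph{steps} are the ordered pairs $(u,v)$ in which $v$ immediately follows $u$. A step need not be an edge. An \emph{$(S,T)$-routing of order $m$} is a set of $m$ vertex-disjoint routes, each starting in $S$ and ending in $T$. We identify a routing with the weighting that gives $\{u,v\}$ weight $1$ for each step $(u,v)$, and gives all other pairs weight $0$.

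\subsection{Routings in graphs of small rank-width}

Fix positive integers $b$ and $m$, and define
\[
N(b,m)=15b\cdot 2^{8b^2m}.
\]
We will show that linked sets of this size in a graph of rank-width at most $b$ are joined by a light routing of order $m$. The first two lemmas provide a separate region for each route.

\begin{lemma}\label{lem-pieces}
Let $H$ be a graph with $\rwd(H)\le b$, let $M$ be a positive integer, and let $S\subseteq V(H)$ have at least $15bM^2$ vertices. Then there are $M$ disjoint sets $X\subseteq V(H)$, each satisfying $\rho_H(X)\le2b$ and $|S\cap X|\ge5b$.
\end{lemma}

\begin{proof}
Take a decomposition of width at most $b$, and call a node $x$ \emph{heavy} if $|S\cap L_x|\ge5b$. The heavy nodes form a subtree containing the root. If at least $M$ heavy nodes $x$ have no heavy child, then their sets $L_x$ are as required.

Otherwise, the heavy subtree is the union of fewer than $M$ downward paths from the root. Charge each vertex of $S$ to its lowest heavy ancestor. A node receives charge only from its non-heavy children, so it receives less than $10b$. One of the paths, $P$ say, has total charge at least $15bM$. Working greedily down $P$, we can therefore find $M$ disjoint subpaths, each with charge at least $5b$ and less than $15b$.

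For one of these subpaths, let $x$ be its top node and let $y$ be the first node of $P$ below the subpath. Put $X=L_x\setminus L_y$, or $X=L_x$ if there is no such $y$. Then $\rho_H(X)\le2b$, and since $y$ is heavy, $X$ contains every vertex charged to the subpath. The $M$ sets obtained in this way are disjoint.
\end{proof}

Next, a Ramsey argument of the standard end-homogeneous kind lets us describe all the edges between different regions by one matrix of small rank.

\begin{lemma}\label{lem-ramsey}
Among any $2^{d^2m}$ disjoint non-empty sets of cut-rank at most $d\ge1$ in a graph $H$ with adjacency matrix $A$, we can find $m$ sets $X_1,\dots,X_m$, and maps $\gamma,\delta:X_1\cup\dots\cup X_m\to\FF^d$, such that
\begin{equation}\label{eq-far}
A(u,v)=\gamma(u)\cdot\delta(v)\qquad\text{whenever }u\in X_i,\ v\in X_j\text{ and }i<j.
\end{equation}
\end{lemma}

\begin{proof}
For each of the given sets $X$, choose vertices $z_{X,1},\dots,z_{X,d}\in X$, possibly with repetition, whose columns span the column space of $A[\overline X,X]$. For each $v\in X$ there is then a vector $\delta(v)\in\FF^d$ with
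\[
A(u,v)=\sum_{a=1}^dA(u,z_{X,a})\,\delta_a(v)\qquad\text{for all }u\notin X.
\]
For two different given sets $X$ and $X'$, let $\Gamma(X,X')$ be the matrix with entries $A(u,z_{X',a})$, where $u\in X$ and $1\le a\le d$. Its $d$ columns lie in the column space of $A[X,\overline X]$, which has at most $2^d$ elements. So, for fixed $X$, the matrix $\Gamma(X,X')$ takes at most $q=2^{d^2}$ values.

Start with the pool of all $q^m$ sets. At stage $i=1,\dots,m$, remove any set $X_i$ from the pool, and retain $q^{m-i}$ of the other $q^{m-i+1}-1$ sets $X'$, chosen so that they all give the same matrix $\Gamma(X_i,X')$. This is possible by the pigeonhole principle. For $u\in X_i$, let $\gamma(u)$ be row $u$ of that matrix. Every $X_j$ with $j>i$ is among the sets retained, so~\eqref{eq-far} holds.
\end{proof}

\begin{lemma}\label{lem-routing}
Let $H$ be a graph with $\rwd(H)\le b$, and let $S$ and $T$ be linked sets in $H$ of size $N(b,m)$. Then there is an $(S,T)$-routing $f$ of order $m$ such that
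\[
f(Y,Z)\le2\rk_H(Y,Z)+4b\qquad\text{for all disjoint }Y,Z\subseteq V(H).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-pieces} with $M=2^{4b^2m}$, and then Lemma~\ref{lem-ramsey} with $d=2b$. We obtain disjoint sets $X_1,\dots,X_m$ with $\rho_H(X_i)\le2b$ and $|S\cap X_i|\ge5b$, and maps $\gamma,\delta$ satisfying~\eqref{eq-far}. For $u,v\in X_1\cup\dots\cup X_m$ define
\[
D(u,v)=A(u,v)+\gamma(u)\cdot\delta(v).
\]
The matrix $D$, which need not be symmetric, differs from the corresponding submatrix of $A$ by a matrix of rank at most $2b$. Make each $X_i$ into a directed graph, with an arc from $u$ to $v\ne u$ whenever $D(u,v)=1$.

We claim that this directed graph has a path from $S$ to $T$. Let $R$ be the set of vertices of $X_i$ that can be reached from $S\cap X_i$. Then $D[R,X_i\setminus R]$ is zero, so
\[
\rho_H(R)\le\rk_H(R,X_i\setminus R)+\rho_H(X_i)\le4b.
\]
Since $S\cap X_i\subseteq R$, it follows that $\rho_H(R\cup S)\le4b+|S\setminus R|\le|S|-b$. As $S$ and $T$ are linked, $R\cup S$ must meet $T$. So $R$ meets $T$, proving the claim.

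Take the $i$-th route to be a shortest directed path in $X_i$ from $S$ to $T$. List the steps of the first route in order, then those of the second, and so on. Every step $(u,v)$ has $D(u,v)=1$. Moreover, if $(u,v)$ comes before $(u',v')$ in the list, then $D(u,v')=0$. For steps on different routes this is~\eqref{eq-far}, and for steps on the same route it holds because an arc from $u$ to $v'$ would give a shorter path.

Now let $Y$ and $Z$ be disjoint, and let $(u_1,v_1),\dots,(u_t,v_t)$ be the steps from $Y$ to $Z$, in the order of the list. The $t\times t$ matrix with entries $D(u_i,v_j)$ is triangular with ones on the diagonal, so it has rank $t$. Hence $t\le\rk_H(Y,Z)+2b$. The same bound holds for the steps from $Z$ to $Y$, and adding the two bounds completes the proof.
\end{proof}

\subsection{Applying the minimax theorem}

Lemma~\ref{lem-routing} gives no control over which vertices of $S$ and $T$ are used, or over how they are paired. To compensate, we will choose $S$ and $T$ so that every possible pair is useful.

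\begin{lemma}\label{lem-far}
Let $n\ge1$, let $W$ be a set of $9n^2$ vertices, and let $X$ be a random $W$-balanced set with any distribution. Then there are disjoint sets $S,T\subseteq W$ of size $n$ such that, for all $s\in S$ and $t\in T$, the probability that $X$ contains exactly one of $s$ and $t$ is at least $1/8$.
\end{lemma}

\begin{proof}
For $u,v\in W$, let $\dist(u,v)$ be the probability that $u$ and $v$ lie on different sides of the cut $(X,\overline X)$. This function satisfies the triangle inequality. Every $W$-balanced set separates a given $u$ from at least a third of $W$, so $\sum_{v\in W}\dist(u,v)\ge|W|/3$. If $a$ vertices of $W$ are at distance at least $1/4$ from $u$, then $a+(|W|-a)/4\ge|W|/3$, and so $a\ge|W|/9\ge n$.

Let $B(u)=\{v\in W:\dist(u,v)<1/8\}$. If $|B(u)|\ge n$ for some $u$, choose $S$ inside $B(u)$ and choose $T$ among the vertices at distance at least $1/4$ from $u$. Otherwise, choose $S$ arbitrarily. The union of the sets $B(s)$ for $s\in S$ contains $S$ and has fewer than $n^2$ vertices, and we choose $T$ outside it.
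\end{proof}

We can now prove the main result of this section.

\begin{lemma}\label{lem-minimax}
Let $b,m,n$ be positive integers, and let $G$ be a graph with $\rwd(G)>9n^2$. Suppose that every two linked sets $S,T$ of size $n$ in $G$ have an $(S,T)$-routing of order $m$ that is $b$-light in $G$. Then there are a set $W$ of $9n^2$ vertices and a $b$-light weighting $f$ such that $\partial_f(X)\ge m/8$ for every $W$-balanced set $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-welllinked}, there is a well-linked set $W$ of size $9n^2$. Consider the finite zero-sum game in which one player chooses a $b$-light routing $g$, the other chooses a $W$-balanced set $X$, and the first player receives $\partial_g(X)$.

Given any mixed strategy of the second player, take $S$ and $T$ as in Lemma~\ref{lem-far}. These sets are linked, so there is a $b$-light $(S,T)$-routing $g$ of order $m$. A route whose ends are separated by $X$ has a step between $X$ and $\overline X$, and therefore the expected value of $\partial_g(X)$ is at least $m/8$.

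By von Neumann's minimax theorem, the first player has a mixed strategy with expected payoff at least $m/8$ against every $X$. Let $f$ be the corresponding convex combination of routings.
\end{proof}

\section{Semi-induced subgraphs of large clique-width}\label{sec-cut}

The remaining ingredient for Theorem~\ref{thm-main}(a) is the switching argument that goes back to Erd\H{o}s~\cite{Erdos}: a maximum cut retains at least half of the weight of every other cut.

\begin{thm}\label{thm-cut}
Let $b$ be a positive integer. If $\rwd(G_c)\le b$ for every colouring $c$ of $G$, then $\rwd(G)\le2^{3300b^3}$.
\end{thm}

\begin{proof}
Put $m=200b$ and $n=N(b,m)$, so that $9n^2=2025b^2\cdot2^{3200b^3}\le2^{3300b^3}$. Suppose for a contradiction that $\rwd(G)>9n^2$.

Let $S$ and $T$ be linked sets of size $n$ in $G$. By Theorem~\ref{thm-link}(a) they are linked in some $G_c$, and this graph has rank-width at most $b$. Lemma~\ref{lem-routing}, applied to $G_c$, gives an $(S,T)$-routing of order $m$, which is $b$-light in $G$ by~\eqref{eq-blocks}. So Lemma~\ref{lem-minimax} provides a set $W$ and a $b$-light weighting $f$ with $\partial_f(X)\ge25b$ for every $W$-balanced set $X$.

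Now choose a new colouring $c$ to maximise the total weight, under $f$, of the pairs whose vertices have different colours. Since $\rwd(G_c)\le b$, Observation~\ref{obs-balanced} gives a $W$-balanced set $Y$ with $\rho_{G_c}(Y)\le b$. Let $Z=\overline Y$. Exchanging the two colours on $Y$ affects only the pairs between $Y$ and $Z$, and it cannot improve $c$. Hence
\[
f(Y^0,Z^1)+f(Y^1,Z^0)\ge f(Y^0,Z^0)+f(Y^1,Z^1).
\]
The two sides add up to $\partial_f(Y)$, so the left side is at least $25b/2$. On the other hand, \eqref{eq-light} and~\eqref{eq-blocks} give
\begin{align*}
f(Y^0,Z^1)+f(Y^1,Z^0)&\le4\rk_G(Y^0,Z^1)+4\rk_G(Y^1,Z^0)+8b\\
&=4\rho_{G_c}(Y)+8b\le12b,
\end{align*}
which is a contradiction.
\end{proof}

Combining this with Observation~\ref{obs-easy} and~\eqref{eq-cwrw} gives the reduction to bipartite graphs.

\begin{cor}\label{cor-classes}
A class of graphs $\CCC$ has bounded clique-width if and only if $\Bip(\CCC)$ has bounded clique-width.
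\end{cor}

Every bound on the clique-width of a bipartite class thus extends to a class of general graphs, and we give one example. Let $P_k$ be the path on $k$ vertices, let $S_{i,j,k}$ be the tree formed by three paths of lengths $i$, $j$ and $k$ with a common end, and let $+$ denote disjoint union.

\begin{lemma}[Dabrowski and Paulusma~\cite{DP}]\label{lem-DP}
The bipartite graphs with no induced copy of $H$ have bounded clique-width if and only if $H$ is edgeless or is an induced subgraph of $K_{1,3}+3P_1$, $K_{1,3}+P_2$, $S_{1,1,3}+P_1$ or $S_{1,2,3}$.
\end{lemma}

\begin{cor}\label{cor-H}
Let $H$ be a connected bipartite graph, and let $\CCC$ be the class of all graphs with no semi-induced subgraph isomorphic to $H$. Then $\CCC$ has bounded clique-width if and only if $H$ is an induced subgraph of $S_{1,2,3}$.
\end{cor}

\begin{proof}
Let $\mathcal B$ be the class of bipartite graphs with no induced copy of $H$. Every component of a graph listed in Lemma~\ref{lem-DP} is an induced subgraph of $S_{1,2,3}$. So $\mathcal B$ has bounded clique-width exactly when $H$ is an induced subgraph of $S_{1,2,3}$.

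Clearly $\Bip(\CCC)\subseteq\mathcal B$. If $G$ is bipartite with sides $P$ and $Q$, then $G[Y,Z]$ is the disjoint union of the subgraphs of $G$ induced by $(Y\cap P)\cup(Z\cap Q)$ and by $(Y\cap Q)\cup(Z\cap P)$. Since $H$ is connected, this shows that $\mathcal B\subseteq\CCC$. The result follows from these two inclusions and Corollary~\ref{cor-classes}.
\end{proof}

\section{Disjoint induced subgraphs of large clique-width}\label{sec-pack}

We now use the second part of Theorem~\ref{thm-link}. Once again the problem reduces to one about a light weighting, and this time we need to divide the weighting into several highly connected parts. The following lemma adapts an argument of Chekuri and Chuzhoy~\cite{CC} for treewidth.

\begin{lemma}\label{lem-split}
Let $b$ and $r$ be positive integers, and let $s=r+1$. Suppose that $G$ has a set $W$ of at least two vertices and a $b$-light weighting $f$ such that $\partial_f(X)>2^{10}bs^5$ for every $W$-balanced set $X$. Then $G$ has $r$ vertex-disjoint induced subgraphs of rank-width greater than $b$.
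\end{lemma}

\begin{proof}
Write $\partial$ for $\partial_f$, and put $\Delta=128bs^2$. Call a partition of $V(G)$ \emph{admissible} if each part $P$ has $\partial(P)\le\Delta$ and contains at most half of $W$. By~\eqref{eq-light}, every vertex $v$ has $\partial(\{v\})\le8b<\Delta/2$, so the partition into single vertices is admissible. Choose an admissible partition $\PPP$ that minimises the total weight $E$ of the pairs lying in different parts.

Some union of parts is $W$-balanced: either one part contains at least a third of $W$, or we may add parts one at a time until a third is reached. Hence $E>2^{10}bs^5=8\Delta s^3$.

\emph{Step 1: grouping the parts.} Assign each part to one of $s$ groups, uniformly and independently. Let $I_j$ be the sum of $f(P,Q)$ over the unordered pairs of distinct parts $P,Q$ in group $j$. Its expectation is $E/s^2$. The events that two pairs of parts lie in group $j$ are independent if the pairs are disjoint, and their indicators have covariance at most $1/s^2$ otherwise. The pairs that meet a given pair $\{P,Q\}$ have total weight at most $\partial(P)+\partial(Q)\le2\Delta$. So $I_j$ has variance at most $2\Delta E/s^2$, and Chebyshev's inequality gives
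\[
\Pr\Bigl[I_j<\frac{E}{2s^2}\Bigr]\le\frac{8\Delta s^2}{E}<\frac1s.
\]
We can therefore fix an assignment in which $I_j\ge E/(2s^2)$ for all $j$. At most one group contains more than half of $W$. Let $U$ be the union of the parts in any group that contains at most half. It suffices to prove that $\rwd(G[U])>b$.

\emph{Step 2: repartitioning a group.} Suppose instead that $G[U]$ has a decomposition of width at most $b$. By~\eqref{eq-light}, $f(L_x,U\setminus L_x)\le8b$ for each of its nodes $x$.

Start with $R=U$. While $\partial(R)\ge\Delta/2$, choose a lowest node $x$ for which $P=R\cap L_x$ has $\partial(P)\ge\Delta/2$, make $P$ a new part, and remove it from $R$. The node $x$ is not a leaf, and by considering its two children we see that $\partial(P)<\Delta$. Also $f(P,R\setminus P)\le8b$, so
\[
\partial(R\setminus P)=\partial(R)-\partial(P)+2f(P,R\setminus P)\le\partial(R)-\Delta/2+16b\le\partial(R)-\Delta/4.
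\]
Since $\partial(U)\le E$, the process stops after at most $4E/\Delta$ rounds. What remains of $R$, if anything, forms one last part.

Each new part $P$ has $\partial(P)<\Delta$, and contains at most half of $W$ because it lies in $U$. Replacing the old parts inside $U$ by the new ones thus gives an admissible partition. The total weight between different new parts is at most $8b\cdot4E/\Delta=E/(4s^2)$, whereas between the old parts it was at least $E/(2s^2)$. This contradicts the choice of $\PPP$.
\end{proof}

\begin{thm}\label{thm-pack}
Let $b$ and $r$ be positive integers, and put $m=2^{14}b(r+1)^5$. Every graph $G$ with $\rwd(G)>9r^2N(b,m)^2$ has $r$ vertex-disjoint induced subgraphs of rank-width greater than $b$.
\end{thm}

\begin{proof}
Suppose that $G$ has no such subgraphs. Let $n=rN(b,m)$, and let $S$ and $T$ be linked sets of size $n$. Divide $S$ into $r$ sets of size $N(b,m)$, and take $V_1,\dots,V_r$ from Theorem~\ref{thm-link}(b). By assumption, some $G[V_i]$ has rank-width at most $b$. Applying Lemma~\ref{lem-routing} to this graph gives an $(S,T)$-routing $g$ of order $m$ that lies inside $V_i$. For disjoint $Y,Z\subseteq V(G)$ we have
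\[
g(Y,Z)=g(Y\cap V_i,Z\cap V_i)\le2\rk_G(Y,Z)+4b,
\]
so $g$ is $b$-light in $G$. Lemma~\ref{lem-minimax} now provides a set $W$ and a $b$-light weighting $f$ with $\partial_f(X)\ge2^{11}b(r+1)^5$ for every $W$-balanced set $X$. Lemma~\ref{lem-split} then contradicts our assumption.
\end{proof}

Theorems~\ref{thm-cut} and~\ref{thm-pack} combine into a single statement.

\begin{cor}\label{cor-partition}
For all positive integers $b$ and $r$, every graph $G$ of sufficiently large rank-width has a vertex partition $V_1,\dots,V_r$ such that $\rwd(G[V_i])>b$ for all $i$, and $\rwd(G[V_i,V_j])>b$ for all $i\ne j$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm-pack}, there are disjoint induced subgraphs $H_{ij}$, for $1\le i\le j\le r$, each of rank-width greater than $2^{3300b^3}$. Put the vertices of $H_{ii}$ into $V_i$. For $i<j$, Theorem~\ref{thm-cut} gives a colouring $c$ of $H_{ij}$ with $\rwd((H_{ij})_c)>b$; put one colour class into $V_i$ and the other into $V_j$. The remaining vertices may be placed anywhere, since adding vertices cannot decrease rank-width.
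\end{proof}

\section{Concluding remarks}

\paragraph{The size of the bound}
The only exponential loss in Theorems~\ref{thm-cut} and~\ref{thm-pack} comes from Lemma~\ref{lem-ramsey}, while Theorem~\ref{thm-link} loses nothing at all. We do not know whether the rank-width of a graph is bounded by a polynomial, or even linear, function of the largest rank-width of its semi-induced subgraphs.

\paragraph{Linear clique-width}
It is natural to ask whether Corollary~\ref{cor-classes} also holds for linear clique-width. Our argument relies on balanced cuts, and so does not answer this. It does show that a counterexample would have bounded clique-width, and for such classes the obstructions to bounded linear clique-width have been described by Boja\'nczyk and Ohlmann~\cite{BO}.

\paragraph{The remaining problem for bipartite graphs}
We have not characterised the hereditary classes of bipartite graphs of unbounded clique-width. By Corollary~\ref{cor-classes}, any such characterisation will apply to an arbitrary class $\CCC$ through $\Bip(\CCC)$. In particular, a list of unavoidable induced subgraphs for bipartite graphs of large clique-width is automatically a list of unavoidable semi-induced subgraphs for all graphs of large clique-width. It is less clear how minimality behaves under the reduction. If $\CCC$ is a minimal hereditary class of unbounded clique-width, must $\Bip(\CCC)$ contain one?

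\end{document}
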